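\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\QS}{Q^*(\mathcal{S})}

\title{Upper domination: \\ short proofs of the boundary theorem and the dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\sc upper dominating set} problem asks for a largest inclusion-wise minimal dominating set of a graph.
AbouEisha, Hussain, Lozin, Monnot, Ries and Zamaraev found the first boundary class for this problem and
determined its complexity on $H$-free graphs for every graph $H$. We give short proofs of both theorems.
The original proof of the first one rests on a characterization by eleven forbidden induced subgraphs and on
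structure theorems for clique-width. We need neither. Any four vertices of a minimal dominating set reveal a
partition of the input graph into two cliques, and the edges between these cliques form a graph of small
tree-width for an elementary reason.
\end{abstract}

\section{Introduction}

A set of vertices is \emph{dominating} if every other vertex has a neighbour in it, and a dominating set is
\emph{minimal} if it properly contains no dominating set. In the {\sc upper dominating set} problem one must
find a minimal dominating set with as many vertices as possible. The problem is NP-hard \cite{CFHJ}, even
on cubic graphs \cite{Bazgan}, while polynomial-time algorithms are known for bipartite graphs \cite{CFPT},
chordal graphs \cite{JP} and classes of bounded clique-width \cite{CMR}.

AbouEisha et al.\ \cite{source} studied the problem in classes defined by finitely many forbidden induced
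subgraphs and obtained two main results. The first says that, if $\mathrm{P}\ne\mathrm{NP}$, a certain class
$\QS$ of co-bipartite graphs is a boundary class for the problem. The second says that the problem is
polynomial-time solvable on $H$-free graphs if $H$ is an induced subgraph of $P_4$ or $2K_2$, and NP-hard
otherwise. Recently Hussain \cite{Hussain} established a second boundary class, quoting these two results as
known. We are not aware of any proofs of them other than the original ones.

We reprove both results in full (Theorems~\ref{thm:boundary} and~\ref{thm:dichotomy}). The main saving is in
the minimality of $\QS$. In \cite{source} this is derived from a list of the eleven minimal forbidden induced
subgraphs of a larger class, obtained by a long case analysis, together with theorems on the clique-width of
monotone classes and of 2-connected graphs. We work instead with graphs whose small induced subgraphs all
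belong to $\QS$. If such a graph has no minimal dominating set with four or more vertices, exhaustive search
solves the problem. Otherwise, the common closed neighbourhood of four such vertices is a clique, and so is
the rest of the graph. The edges between the two cliques are then controlled by counting vertices of
degree~3.

The dichotomy also becomes shorter. A direct count replaces the exchange argument for graphs of girth at
least 6, and one colouring argument on four vertices replaces the chain of claims about $2K_2$-free graphs.
The two hardness constructions, the algorithm for $2K_2$-free graphs and the overall plan are those of
\cite{source}, but no statement of that paper is used without proof.

Section~\ref{sec:pre} contains definitions and tools, and Section~\ref{sec:NP} gives the two reductions. The
boundary theorem is proved in Section~\ref{sec:boundary} and the dichotomy in Section~\ref{sec:dichotomy}.
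Section~\ref{sec:con} closes with some remarks.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex
$v$, and $N[X]$ for the union of the sets $N[v]$, $v\in X$. A graph is \emph{$H$-free} if it has no induced
subgraph isomorphic to $H$, and \emph{co-bipartite} if its vertex set can be partitioned into two (possibly
empty) cliques. The sizes of a largest independent set, a smallest dominating set and a largest minimal
dominating set of $G$ are denoted by $\alpha(G)$, $\gamma(G)$ and $\Gamma(G)$. A maximal independent set is a
minimal dominating set, so $\alpha(G)\le\Gamma(G)$.

\begin{definition}
Let $D$ be a set of vertices. A \emph{private neighbour} of $x\in D$ is a vertex $y$ with $N[y]\cap D=\{x\}$;
we allow $y=x$. The set $D$ is \emph{irredundant} if each $x\in D$ has a private neighbour. In this case we
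fix one and call it $x^*$.
\end{definition}

Clearly, a dominating set is minimal if and only if it is irredundant, and subsets of irredundant sets are
irredundant. The following standard observation (compare \cite{KLMN}) is used in both halves of the boundary
theorem.

\begin{lemma}\label{lem:side}
Suppose the vertex set of a graph is partitioned into two cliques, and $D$ is an irredundant set with
$|D|\ge3$. Then $D$ lies in one clique and all vertices $x^*$, $x\in D$, lie in the other.
\end{lemma}

\begin{proof}
Name the cliques $U$ and $W$ so that $|D\cap U|\ge2$. No vertex of $U$ can be a private neighbour, so every
$x^*$ lies in $W$. A vertex $y\in D\cap W$ would belong to $N[x^*]$ for all $x\in D$, including $x\ne y$.
Hence $D\subseteq U$.
\end{proof}

The next fact is also well known; see, e.g., \cite{AKL}.

\begin{lemma}\label{lem:subdiv}
Replacing an edge $uv$ by a path $u\,a\,b\,c\,v$ with three new vertices increases $\gamma$ by exactly one.
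\end{lemma}

\begin{proof}
A dominating set of the old graph becomes one of the new graph if we add $c$ when it contains $u$, add $a$
when it contains $v$ but not $u$, and add $b$ otherwise. Conversely, a dominating set of the new graph meets
$\{a,b,c\}$. If it does so in at least two vertices, replace them by $u$. If it does so in exactly one,
delete that vertex; note that if the vertex is $a$ then the set contains $v$, and if it is $c$ then the set
contains $u$. In each case we get a smaller set that dominates the old graph.
\end{proof}

Our only non-elementary tool is the optimization form of Courcelle's theorem.

\begin{theorem}[\cite{ALS,Bodlaender}]\label{thm:MSO}
Fix an integer $t$ and a monadic second-order formula $\varphi(U,D)$ about graphs, with free vertex-set
variables $U$ and $D$. Given a graph $B$ of tree-width at most $t$ and a set $U\subseteq V(B)$, one can find
in polynomial time a largest set $D$ satisfying $\varphi(U,D)$ in $B$, if there is one.
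\end{theorem}

\subsection{Boundary classes}

A class of graphs is \emph{hereditary} if it contains all induced subgraphs of its members.

\begin{definition}[\cite{Alekseev,AKL}]
A \emph{limit class} for a problem is the intersection of a sequence
$\mathcal{Y}_1\supseteq\mathcal{Y}_2\supseteq\cdots$ of hereditary classes on each of which the problem is
NP-hard. A \emph{boundary class} is a limit class that properly contains no limit class.
\end{definition}

Let $\cS$ be the class of forests of maximum degree at most 3 in which each component has at most one vertex
of degree 3. It is closed under taking subgraphs and under subdividing edges. Let $S_{k,k,k}$ be the tree
formed by three paths of length $k$ with a common end, the \emph{centre}, and let $kS_{k,k,k}$ be the disjoint
union of $k$ copies of it. Every member of $\cS$ is a subgraph of $kS_{k,k,k}$ for some $k\ge 1$.

For a graph $H=(V,E)$, let $Q(H)$ be the graph on $V\cup E$ in which $V$ and $E$ are cliques and each edge of
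$H$ is adjacent to its two ends and to no other member of $V$. If $H'$ is a subgraph of $H$, then $Q(H')$ is
an induced subgraph of $Q(H)$. The class $\QS$ consists of all induced subgraphs of the graphs $Q(H)$ with
$H\in\cS$.

\section{NP-hardness results}\label{sec:NP}

We reduce from {\sc maximum independent set} on planar graphs of maximum degree at most 3, and from
{\sc minimum dominating set} on cubic graphs. Both problems are NP-hard \cite{GJ,KYK}.

\subsection{Graphs of girth at least 6}

The construction below comes from \cite{source}. The final count is of the kind used for a different gadget
in \cite[Theorem~4.2]{Hussain}.

\begin{theorem}\label{thm:girth}
{\sc Upper dominating set} is NP-hard on planar graphs of maximum degree at most $6$ and girth at least $6$.
\end{theorem}

\begin{proof}
Let $H$ be a planar graph with $m$ edges and maximum degree at most 3. Obtain $G$ by replacing each edge $uv$
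with two paths $u\,a\,b\,v$ and $u\,a'\,b'\,v$ whose inner vertices are new. Then $G$ belongs to the stated
class, and it suffices to show that $\Gamma(G)=\alpha(H)+2m$.

Take a maximum independent set of $H$. Each of the $2m$ paths has an end outside this set; add the inner
vertex next to one such end. The result is independent in $G$, so $\Gamma(G)\ge\alpha(G)\ge\alpha(H)+2m$.

Now let $D$ be a minimal dominating set of $G$. If $a,b\in D$, then $a^*=u$ and $b^*=v$, so none of
$u,a',b',v$ is in $D$ and $a'$ is not dominated. Thus $D$ has at most one inner vertex on each path. If
$u,v\in D$, then $D$ has no inner vertex on either path between them, since such a vertex would have no private
neighbour. Suppose that $X=D\cap V(H)$ spans $t$ edges of $H$. Deleting one end of each of these edges from
$X$ leaves an independent set of $H$, so
\[
|D|\le |X|+2(m-t)\le\alpha(H)+2m. \qedhere
\]
\end{proof}

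\subsection{Co-bipartite graphs}

The following identity is from \cite{source}. Lemma~\ref{lem:side} lets us prove the upper bound without
distinguishing the two cliques. The lower bound is the classical relation between domination and spanning star
forests \cite{Nieminen,BC}.

\begin{lemma}\label{lem:Q}
If $H=(V,E)$ has minimum degree at least $2$, then $\Gamma(Q(H))=|V|-\gamma(H)$.
\end{lemma}

\begin{proof}
For any vertex $v$ the set $V\setminus N(v)$ dominates $H$, so $|V|-\gamma(H)\ge2$. For the upper bound it is
therefore enough to consider an irredundant set $D$ of $Q(H)$ with $|D|\ge3$. By Lemma~\ref{lem:side}, each
pair $\{x,x^*\}$ with $x\in D$ consists of a vertex $v_x$ and an edge $e_x$ of $H$, and $v_x$ is an end of
$e_y$ exactly when $x=y$. So the vertices $v_x$ are distinct, and $e_x$ joins $v_x$ to a vertex of
$V\setminus\{v_y:y\in D\}$. The latter set thus dominates $H$, which gives $|D|\le|V|-\gamma(H)$.

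For the lower bound, let $X$ be a minimum dominating set of $H$. For each $u\in V\setminus X$ choose an edge
$e_u$ joining $u$ to $X$, so that the chosen edges cover as many vertices as possible. Suppose that $x\in X$
is not covered, and let $u$ be a neighbour of $x$. Then $u\notin X$, as otherwise $X\setminus\{x\}$ dominates
$H$. Write $e_u=uy$. If $y$ lies on another chosen edge, then replacing $uy$ by $ux$ covers more vertices. If
it does not, then $(X\setminus\{x,y\})\cup\{u\}$ dominates $H$. Both are impossible, so the chosen edges cover
$V$ and hence dominate $Q(H)$. There are $|V|-\gamma(H)$ of them, and $u$ is a private neighbour of $e_u$.
\end{proof}

Applying Lemma~\ref{lem:Q} to cubic graphs gives the second hardness result.

\begin{theorem}\label{thm:cobip}
{\sc Upper dominating set} is NP-hard on co-bipartite graphs.
\end{theorem}

\section{The boundary class $\QS$}\label{sec:boundary}

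For $c\ge1$, let $\cL_c$ be the class of graphs in which every induced subgraph with at most $c$ vertices
belongs to $\QS$. These classes are hereditary, they decrease with $c$, and their intersection is $\QS$. We
show that the problem is hard on each of them, and that for large $c$ it becomes easy once a given member of
$\QS$ is forbidden.

\begin{lemma}\label{lem:hard}
For every $c$, {\sc upper dominating set} is NP-hard on $\cL_c$.
\end{lemma}

\begin{proof}
Given a cubic graph $H$ with $m$ edges, subdivide each edge $6c$ times to obtain $H'$. Every subgraph of $H'$
with at most $2c$ vertices belongs to $\cS$. Any $c$ vertices of $Q(H')$ lie in $Q(H'')$ for some such
subgraph $H''$, so $Q(H')\in\cL_c$. By Lemmas~\ref{lem:Q} and~\ref{lem:subdiv},
$\Gamma(Q(H'))=|V(H')|-\gamma(H)-2cm$.
\end{proof}

Call a partition of a graph into two cliques \emph{sparse} if deleting the edges inside the cliques leaves a
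member of $\cS$. Deleting the edges inside the two cliques of $Q(H)$ leaves $H$ with every edge subdivided
once. Hence every graph in $\QS$ has a sparse partition. We now show that in $\cL_c$ the sparse partitions of
small subgraphs can be made to agree.

\begin{lemma}\label{lem:partition}
Let $c\ge13$, let $G\in\cL_c$, and let $A$ be an irredundant set of four vertices of $G$. Put
\[
U=\bigcap_{a\in A}N[a],\qquad W=V(G)\setminus U,
\]
and let $B$ be the spanning subgraph of $G$ formed by the edges between $U$ and $W$. Then $U$ and $W$ are
cliques, and $B[Y]\in\cS$ for every set $Y$ of at most $c-8$ vertices. In particular, $B$ has maximum degree
at most $3$.
\end{lemma}

\begin{proof}
Let $|Y|\le c-8$. The subgraph $G'$ induced by $Y\cup A\cup\{a^*:a\in A\}$ belongs to $\QS$, so it has a
sparse partition $(U',W')$. The set $A$ is irredundant in $G'$, so by Lemma~\ref{lem:side} we may assume that
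$A\subseteq U'$. Since $U'$ is a clique, $U'\subseteq U$. A vertex of $W'$ has at most three neighbours in
$U'$, so it misses a vertex of $A$; thus $W'\subseteq W$. It follows that $U\cap Y$ and $W\cap Y$ are cliques
and that $B[Y]\in\cS$. Sets $Y$ of size two show that $U$ and $W$ are cliques, and sets of size five give the
degree bound.
\end{proof}

The next proof bounds the tree-width of $B$. More general bounds for graphs of bounded degree appear in
\cite{LR}, but here a direct argument suffices.

\begin{lemma}\label{lem:easy}
For every $F\in\QS$ there is a $c$ such that {\sc upper dominating set} can be solved in polynomial time on
the $F$-free graphs in $\cL_c$.
\end{lemma}

\begin{proof}
Choose $k\ge1$ such that $F$ is an induced subgraph of $Q(kS_{k,k,k})$, and put $c=k(6k+1)+8$. Let
$G\in\cL_c$ be $F$-free. Test all sets of four vertices for irredundance. If none is irredundant, then
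$\Gamma(G)\le3$ and we finish by exhaustive search. Otherwise, construct $U$, $W$ and $B$ as in
Lemma~\ref{lem:partition}. Let $K$ be obtained from $B$ by repeatedly deleting vertices of degree at most 1,
so that all degrees in $K$ are 2 or 3.

\medskip\noindent
\emph{Claim. Each of $U$ and $W$ contains fewer than $k$ vertices of degree $3$ in $K$.}

\medskip
Suppose that one of the two cliques contains $k$ such vertices. From each of them, take three walks of length
$2k$ in $K$ that start with different edges and never go straight back along the edge just used. Such walks
exist because $K$ has minimum degree at least 2. The set $Y$ of visited vertices has size at most
$k(6k+1)=c-8$, so $B[Y]\in\cS$.

Since $B[Y]$ is a forest, the three walks from each starting vertex form a copy of $S_{2k,2k,2k}$. The $k$
centres have degree 3, so they lie in different components of $B[Y]$, and these components are therefore
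exactly the $k$ copies. Thus $B[Y]$ is $kS_{k,k,k}$ with every edge subdivided once. All centres lie in the
same clique, so this clique contains the original vertices and the other clique contains the subdividing
vertices. Hence $G[Y]$ is isomorphic to $Q(kS_{k,k,k})$, although $G$ is $F$-free. This proves the claim.

\medskip
By the claim, deleting at most $2k-2$ vertices from $K$ leaves a disjoint union of paths and cycles. So $K$
has tree-width at most $2k$. The same bound holds for $B$, which is recovered from $K$ by adding vertices of
degree at most 1, one at a time.

Finally, $y\in N_G[x]$ if and only if $xy\in E(B)$ or $(x\in U\Leftrightarrow y\in U)$. Therefore the statement
``$D$ is dominating and irredundant in $G$'' is a fixed first-order formula about $B$, $U$ and $D$, and
Theorem~\ref{thm:MSO} finds a largest such $D$ in polynomial time.
\end{proof}

The boundary theorem now follows by the usual finiteness argument \cite{Alekseev,AKL}.

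\begin{theorem}\label{thm:boundary}
Assume $\mathrm{P}\ne\mathrm{NP}$. Then $\QS$ is a boundary class for {\sc upper dominating set}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hard}, $\QS=\bigcap_c\cL_c$ is a limit class. Suppose that it properly contains a limit
class $\mathcal{Y}$, the intersection of hereditary classes
$\mathcal{Y}_1\supseteq\mathcal{Y}_2\supseteq\cdots$ on which the problem is NP-hard. Pick
$F\in\QS\setminus\mathcal{Y}$ and take $c$ from Lemma~\ref{lem:easy}. Consider $F$ together with all graphs
outside $\QS$ that have at most $c$ vertices. Up to isomorphism these are finitely many graphs, and none is in
$\mathcal{Y}$, so some $\mathcal{Y}_i$ contains none of them. Being hereditary, $\mathcal{Y}_i$ consists of
$F$-free graphs in $\cL_c$. The problem is then both NP-hard and polynomial-time solvable on $\mathcal{Y}_i$,
a contradiction.
\end{proof}

\section{One forbidden induced subgraph}\label{sec:dichotomy}

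\subsection{Polynomial-time results}

The case of $P_4$ is well known, and we include the short argument for completeness.

\begin{proposition}\label{prop:P4}
{\sc Upper dominating set} can be solved in polynomial time on $P_4$-free graphs.
\end{proposition}

\begin{proof}
A $P_4$-free graph $G$ with at least two vertices is the disjoint union or the join of two smaller graphs
$G_1$ and $G_2$ \cite{Seinsche}. Then $\alpha(G)$ is, respectively, the sum or the maximum of $\alpha(G_1)$
and $\alpha(G_2)$, so a maximum independent set can be found recursively in polynomial time. It remains to
check, by induction, that $\Gamma(G)\le\alpha(G)$. Both parameters are additive over disjoint unions. In a
join, a minimal dominating set either is a minimal dominating set of some $G_i$ or consists of one vertex from
each $G_i$. In the latter case $G$ is not complete, so $\alpha(G)\ge2$.
\end{proof}

The next lemma is a result of \cite{source} with a new proof. Splitting $D$ into its isolated and non-isolated
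vertices, and matching the latter with private neighbours, is a standard device; see \cite[Section~2]{Bazgan}.

\begin{lemma}\label{lem:2K2}
Let $D$ be a minimal dominating set of a $2K_2$-free graph $G=(V,E)$ with $|D|>\alpha(G)$. Then
$D=T\cup(V\setminus N[T])$ for some triangle $T$.
\end{lemma}

\begin{proof}
Let $T$ be the set of vertices of $D$ that have a neighbour in $D$; note that $x^*\notin D$ for $x\in T$. Call
a pair $\{x,y\}\subseteq T$ \emph{red} if $xy\in E$ and \emph{blue} if $x^*y^*\in E$. The sets $D$ and
$(D\setminus T)\cup\{x^*:x\in T\}$ both have more than $\alpha(G)$ vertices, so there is a red pair and there
is a blue pair.

Every pair $\{x,y\}\subseteq T$ has a colour, as otherwise $xx^*$ and $yy^*$ form an induced $2K_2$. A red pair
$\{x,y\}$ cannot be disjoint from a blue pair $\{z,w\}$, as otherwise $xy$ and $z^*w^*$ form an induced
$2K_2$. Consequently, two disjoint pairs have exactly one colour each, and it is the same colour.

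Suppose $|T|\ge4$, and take four vertices of $T$ that include a red pair and a blue pair. Their six pairs form
three perfect matchings, each of a single colour. Both colours occur, so one of them occurs on exactly one
matching. This gives an induced $2K_2$ on the four vertices or on their private neighbours. Hence $|T|\le3$.
If $T$ is not a triangle, then some $x\in T$ meets all edges of $G[D]$, and $(D\setminus\{x\})\cup\{x^*\}$ is
an independent set of size $|D|$. So $T$ is a triangle.

Finally, $V\setminus N[T]$ is independent, because $T$ contains an edge and $G$ is $2K_2$-free. This set
contains $D\setminus T$, and any further vertex in it would not be dominated by $D$.
\end{proof}

\begin{theorem}\label{thm:2K2}
{\sc Upper dominating set} can be solved in polynomial time on $2K_2$-free graphs.
\end{theorem}

\begin{proof}
An $n$-vertex $2K_2$-free graph has $O(n^2)$ maximal independent sets \cite{Farber}, and they can be listed in
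polynomial time per set \cite{TIAS}. Add to this list the sets $T\cup(V\setminus N[T])$ for all triangles $T$,
and return a largest minimal dominating set on the list. By Lemma~\ref{lem:2K2}, it is optimal.
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:dichotomy}
On $H$-free graphs, {\sc upper dominating set} is polynomial-time solvable if $H$ is an induced subgraph of
$P_4$ or of $2K_2$, and NP-hard for every other graph $H$.
\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{prop:P4} and Theorem~\ref{thm:2K2}. If $\alpha(H)\ge3$, then
all co-bipartite graphs are $H$-free and Theorem~\ref{thm:cobip} applies. If $H$ has a cycle of length at most
5, then Theorem~\ref{thm:girth} applies. In the remaining case $H$ is a forest, since a shortest cycle would
have length at least 6 and would contain three independent vertices. A forest with $\alpha\le2$ has at most
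four vertices, and it is one of $K_1$, $2K_1$, $K_2$, $K_2+K_1$, $P_3$, $P_4$, $2K_2$. Each of these is an
induced subgraph of $P_4$ or of $2K_2$.
\end{proof}

\section{Conclusion}\label{sec:con}

We have proved both main theorems of \cite{source} without determining any forbidden induced subgraphs of
$\QS$ or of a larger class. The upper bound in Lemma~\ref{lem:Q} holds for all irredundant sets, and the
algorithm of Lemma~\ref{lem:easy} still works if the word ``dominating'' is dropped from the final formula.
So the same proof shows that, unless $\mathrm{P}=\mathrm{NP}$, the class $\QS$ is also a boundary class for
the problem of finding a largest irredundant set.

The question raised in \cite{source} of whether $\cS$ itself is a boundary class for upper domination was
answered affirmatively in \cite{Hussain}. As far as we know, the dichotomy conjectured in \cite{source} for
all classes with finitely many forbidden induced subgraphs remains open.

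\begin{thebibliography}{99}

\bibitem{source} H.~AbouEisha, S.~Hussain, V.~Lozin, J.~Monnot, B.~Ries, V.~Zamaraev, Upper domination:
towards a dichotomy through boundary properties, \emph{Algorithmica} 80 (2018) 2799--2817. Our comparisons
refer to the version arXiv:1609.01510.

\bibitem{Alekseev} V.E.~Alekseev, On easy and hard hereditary classes of graphs with respect to the
independent set problem, \emph{Discrete Appl. Math.} 132 (2003) 17--26.

\bibitem{AKL} V.E.~Alekseev, D.V.~Korobitsyn, V.V.~Lozin, Boundary classes of graphs for the dominating set
problem, \emph{Discrete Math.} 285 (2004) 1--6.

\bibitem{ALS} S.~Arnborg, J.~Lagergren, D.~Seese, Easy problems for tree-decomposable graphs,
\emph{J. Algorithms} 12 (1991) 308--340.

\bibitem{Bazgan} C.~Bazgan, L.~Brankovic, K.~Casel, H.~Fernau, K.~Jansen, M.~Lampis, M.~Liedloff, J.~Monnot,
V.Th.~Paschos, Algorithmic aspects of upper domination, arXiv:1506.07260 (2015).

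\bibitem{Bodlaender} H.L.~Bodlaender, A linear-time algorithm for finding tree-decompositions of small
treewidth, \emph{SIAM J. Comput.} 25 (1996) 1305--1317.

\bibitem{BC} B.~Bollob\'as, E.J.~Cockayne, Graph-theoretic parameters concerning domination, independence, and
irredundance, \emph{J. Graph Theory} 3 (1979) 241--249.

\bibitem{CFHJ} G.A.~Cheston, G.~Fricke, S.T.~Hedetniemi, D.P.~Jacobs, On the computational complexity of upper
fractional domination, \emph{Discrete Appl. Math.} 27 (1990) 195--207.

\bibitem{CFPT} E.J.~Cockayne, O.~Favaron, C.~Payan, A.G.~Thomason, Contributions to the theory of domination,
independence and irredundance in graphs, \emph{Discrete Math.} 33 (1981) 249--258.

\bibitem{CMR} B.~Courcelle, J.A.~Makowsky, U.~Rotics, Linear time solvable optimization problems on graphs of
bounded clique-width, \emph{Theory Comput. Syst.} 33 (2000) 125--150.

\bibitem{Farber} M.~Farber, On diameters and radii of bridged graphs, \emph{Discrete Math.} 73 (1989)
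249--260.

\bibitem{GJ} M.R.~Garey, D.S.~Johnson, The rectilinear Steiner tree problem is NP-complete,
\emph{SIAM J. Appl. Math.} 32 (1977) 826--834.

\bibitem{Hussain} S.~Hussain, The class of tripods is a boundary class for upper domination and upper
irredundance, arXiv:2612.09553 (2026).

\bibitem{JP} M.S.~Jacobson, K.~Peters, Chordal graphs and upper irredundance, upper domination and
independence, \emph{Discrete Math.} 86 (1990) 59--69.

\bibitem{KLMN} M.M.~Kant\'e, V.~Limouzy, A.~Mary, L.~Nourine, On the enumeration of minimal dominating sets
and related notions, \emph{SIAM J. Discrete Math.} 28 (2014) 1916--1929.

\bibitem{KYK} T.~Kikuno, N.~Yoshida, Y.~Kakuda, The NP-completeness of the dominating set problem in cubic
planar graphs, \emph{Trans. IECE Japan} E63 (1980) 443--444.

\bibitem{LR} V.~Lozin, D.~Rautenbach, On the band-, tree-, and clique-width of graphs with bounded vertex
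degree, \emph{SIAM J. Discrete Math.} 18 (2004) 195--206.

\bibitem{Nieminen} J.~Nieminen, Two bounds for the domination number of a graph, \emph{J. Inst. Math. Appl.}
14 (1974) 183--187.

\bibitem{Seinsche} D.~Seinsche, On a property of the class of $n$-colorable graphs,
\emph{J. Combin. Theory Ser. B} 16 (1974) 191--193.

\bibitem{TIAS} S.~Tsukiyama, M.~Ide, H.~Ariyoshi, I.~Shirakawa, A new algorithm for generating all the maximal
independent sets, \emph{SIAM J. Comput.} 6 (1977) 505--517.

\end{thebibliography}

\end{document}
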